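\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Joint moments of higher order derivatives of CUE characteristic polynomials: Painlev\'e representations for all admissible real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
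\maketitle

\begin{abstract}
Keating and Wei expressed the leading order coefficient of the even joint moments of a CUE characteristic polynomial and its second derivative through a solution of the $\sigma$-Painlev\'e III$'$ equation. Later work covers derivatives of every order, but beyond the first derivative such representations have required integer powers of the derivatives. We remove this restriction. We prove that the normalized joint moments of any number of derivatives of the real characteristic polynomial converge whenever every power exceeds $-1$, which is exactly the range in which they are finite. We express the limit as a convergent series, with non-negative terms, of integrals built from two solutions of the $\sigma$-Painlev\'e III$'$ equation. The main steps are a bilinear structure theorem for Hankel determinants shifted by Young diagrams and a uniform bound that allows negative exponents. For the second derivative we also obtain a scalar recursive relation.
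\end{abstract}

\section{Introduction}

Painlev\'e equations govern many averages over the Circular Unitary Ensemble (CUE), among them the moments of derivatives of the characteristic polynomial, which model the corresponding moments of the Riemann zeta function. For the first derivative and even integer powers, the link with the $\sigma$-Painlev\'e III$'$ equation was found by Forrester and Witte \cite{FW}, starting from \cite{CRS}, and was extended to joint moments in \cite{Bailey,Basor}. Assiotis, Keating and Warren \cite{AKW} proved convergence for real exponents, and Bothner and Wei \cite{BW1} recently gave a Painlev\'e representation for them.

Keating and Wei \cite{KW1,KW2} obtained the first such representation for higher derivatives. They wrote the leading order coefficient of the even joint moments of the polynomial and its second derivative in terms of explicit differential operators applied to a Hankel determinant of Bessel functions. Assiotis, Gunes, Keating and Wei \cite{AGKW} proved convergence for any number of derivatives with non-negative real exponents. They also extended the Painlev\'e representation to real powers of the polynomial itself, with integer powers of its derivatives. These results were carried over to the circular Jacobi ensemble in \cite{BW2}, and combinatorial formulae for all even moments appear in \cite{Snape}. For the orthogonal and symplectic groups, where the second derivative depends on a single linear statistic, the full range of exponents was treated in \cite{ABKSW}.

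For the CUE and derivatives of order at least two, this leaves two questions which, to our knowledge, have remained open. Is there a Painlev\'e representation for non-integer exponents? Do the moments converge for negative exponents? We answer both affirmatively, in the whole range where the moments exist.

\subsection{Main results}

Let $A\in\U(N)$ have eigenangles $\theta_1,\ldots,\theta_N\in(-\pi,\pi]$, and write $dA_N$ for Haar probability measure. As in \cite{KW2}, put
\[
\Lambda_A(s)=\prod_{r=1}^N(1-se^{-\ii\theta_r}),\qquad
Z_A(s)=e^{-\pi\ii N/2}e^{\ii\sum_r\theta_r/2}s^{-N/2}\Lambda_A(s).
\]
On the unit circle $Z_A$ is the real function
\[
V_A(\theta):=Z_A(e^{\ii\theta})=\prod_{r=1}^N2\sin\frac{\theta_r-\theta}{2}.
\]
Fix $n\ge2$ and real exponents $\h=(h_0,\ldots,h_n)$, some of which may be zero. Define
\[
k=\sum_{j=0}^nh_j,\qquad \omega=2\sum_{j=0}^njh_j,\qquad
F_N(\h)=\frac1{N^{k^2+\omega}}\int_{\U(N)}\prod_{j=0}^n|V_A^{(j)}(0)|^{2h_j}\,dA_N .
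\]
Our first result determines the range of exponents.

\begin{thm}\label{thm:range}
If $h_j>-1/2$ for all $j$, then $F(\h):=\lim_{N\to\infty}F_N(\h)$ exists and $0<F(\h)<\infty$. The same limit is obtained with $Z_A^{(j)}(1)$ in place of $V_A^{(j)}(0)$. If $h_j\le-1/2$ for some $j$, then $F_N(\h)=\infty$ for every $N\ge n$.
\end{thm}

This range includes values $k\le-1/2$, for which the $2k$-th moment of $V_A(0)$ itself is infinite.

We next introduce the Painlev\'e functions. For $\nu>-1$ let $\mathfrak b_1,\mathfrak b_2,\ldots$ be the Bessel point process, that is, the determinantal process on $(0,\infty)$ with kernel $K_\nu(x,y)=\frac14\int_0^1J_\nu(\sqrt{xt})J_\nu(\sqrt{yt})\,dt$. With $G$ the Barnes function, set
\begin{equation}\label{eq:defT}
\T_\nu(u)=\frac1{G(\nu+1)}\,\E\exp\Big(-u\sum_i\frac1{\mathfrak b_i}\Big),\qquad u>0 .
\end{equation}

\begin{prop}\label{prop:T}
The relation
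\begin{equation}\label{eq:toda}
\T_{\nu-2}\,\T_{\nu+2}=16\big(\T_\nu\T_\nu''-(\T_\nu')^2\big)
\end{equation}
extends $\T_\nu(u)$ to a positive real analytic function of $(\nu,u)\in\R\times(0,\infty)$. For every real $\nu$, the function $\sigma_\nu=u\T_\nu'/\T_\nu$ solves the $\sigma$-Painlev\'e III$'$ equation
\begin{equation}\label{eq:P3}
(u\sigma'')^2=4(\sigma')^2(\sigma-u\sigma')+\big(\nu\sigma'+\tfrac14\big)^2 .
\end{equation}
\end{prop}

For $\nu>-1$, equation \eqref{eq:P3} is the theorem of Assiotis, Bedert, Gunes and Soor \cite{ABGS} on the Bessel process, written in our normalization; see also \cite[Section 1]{ABKSW}. We take this case as known.

Let $\Sym=\R[p_1,p_2,\ldots]$ be the ring of symmetric functions, with $p_j$ the power sum of degree $j$. We attach to each $f\in\Sym$ a differential operator $\D_\nu[f]$ in $u$, depending linearly on $f$. Put $\D_\nu[p_1^m]=(-d/du)^m$. For a monomial $p_{r+1}f$ whose largest index is $r+1\ge2$, put
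\begin{equation}\label{eq:rec}
\D_\nu[p_{r+1}f]=\frac1u\,\D_\nu\bigg[\Big(\tfrac14\mathbf 1_{r=1}-\nu p_r+\sum_{i=1}^{r-1}p_ip_{r-i}\Big)f+\sum_{j\ge1}jp_{j+r}\frac{\partial f}{\partial p_j}\bigg].
\end{equation}
The degree drops at each step, so the recursion terminates, and the coefficients are polynomials in $\nu$ and $1/u$. For example, $\D_\nu[p_2]=u^{-1}(\frac14+\nu\frac d{du})$.

A Young diagram $\lambda$ is called \emph{balanced} if, for all large $N$, exactly $\lfloor N/2\rfloor$ of the numbers $\lambda_i-i$, $1\le i\le N$, are even. In that case there are unique diagrams $\lambda^+,\lambda^-$ such that the sequence $(\lambda_i-i)_{i\ge1}$ is a rearrangement of
\begin{equation}\label{eq:quot}
2\lambda_1^--1,\quad2\lambda_1^+-2,\quad2\lambda_2^--3,\quad2\lambda_2^+-4,\quad\ldots
\end{equation}
The rearrangement moves finitely many terms; let $\varepsilon_\lambda$ be its sign. We have $|\lambda|=2|\lambda^+|+2|\lambda^-|$. (In the language of \cite[I.1]{Mac}, $\lambda$ has empty $2$-core and $\lambda^\pm$ form its $2$-quotient.) Define a linear map $\B_k$ from $\Sym$ to functions of $u$ by its values on Schur functions: $\B_k[s_\lambda]=0$ if $\lambda$ is not balanced, and otherwise
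\begin{equation}\label{eq:B}
\B_k[s_\lambda]=\gamma(k)\,\varepsilon_\lambda\,
\big(\D_{k+\frac12}[s_{\lambda^+}]\T_{k+\frac12}\big)\big(\D_{k-\frac12}[s_{\lambda^-}]\T_{k-\frac12}\big),
\qquad \gamma(k)=G(\tfrac12)G(\tfrac32)\frac{(2\pi)^k}{4^{k^2}} .
\end{equation}
For instance, writing $\T_\pm=\T_{k\pm1/2}$,
\begin{equation}\label{eq:Bex}
\B_k[1]=\gamma(k)\T_+\T_-,\qquad \B_k[p_1^2]=\gamma(k)(\T_+'\T_--\T_+\T_-').
\end{equation}

Our second result is a structure theorem in the spirit of \cite[Theorem 2]{KW2} and \cite[Theorem 1.11]{AGKW}. Unlike the latter, it needs no lower bound on $k$, whatever the degree of $g$.

\begin{thm}\label{thm:structure}
Let $k\in\R$, $u>0$ and $g\in\Sym$. The series
\begin{equation}\label{eq:Phi}
\Phi_k[g](z,u):=\sum_{r=0}^\infty\frac{z^r}{r!}\,\B_k[p_1^rg](u)
\end{equation}
converges for every $z\in\mathbb C$. Moreover, with $y_r=N^{-1}\cot(\theta_r/2)$,
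\[
\lim_{N\to\infty}\frac1{N^{k^2}}\int_{\U(N)}g(y)\,e^{zp_1(y)-up_2(y)}\,|V_A(0)|^{2k}\,dA_N=\Phi_k[g](z,u).
\]
\end{thm}

Our third result is the Painlev\'e representation of the joint moments. Let $e_j\in\Sym$ be the elementary symmetric functions and let $\rho=1+p_1^2+p_2$.

\begin{thm}\label{thm:main}
Suppose that $h_j>-1/2$ for all $j$. For $1\le j\le n$ put $m_j=\lfloor h_j\rfloor+1$ and $\delta_j=m_j-h_j$. For $\bl=(l_1,\ldots,l_n)\in\mathbb Z_{\ge0}^n$ put
\[
g_\bl=\prod_{j=1}^ne_j^{2m_j}(\rho^j-e_j^2)^{l_j},\qquad b_\bl=\sum_{j=1}^nj(\delta_j+l_j).
\]
Then
\begin{equation}\label{eq:main}
\begin{split}
F(\h)=\prod_{j=1}^n\Big(\frac{j!}{2^j}\Big)^{2h_j}&\sum_{\bl}\frac{1}{\sqrt\pi\,\Gamma(b_\bl)}\prod_{j=1}^n\frac{(\delta_j)_{l_j}}{l_j!}\\
&\times\int_0^\infty u^{b_\bl-1}e^{-u}\bigg(\int_\R e^{-w^2}\,\Phi_k[g_\bl](2\ii\sqrt u\,w,u)\,dw\bigg)du .
\end{split}
\end{equation}
The inner integrals converge absolutely and are non-negative, and the outer integrals and the series converge.
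\end{thm}

Every term in \eqref{eq:main} is thus obtained explicitly from $\T_{k+1/2}$ and $\T_{k-1/2}$. Our last result concerns the case studied in \cite{KW2},
\[
F_2(M,k)=\lim_{N\to\infty}\frac1{N^{k^2+4M}}\int_{\U(N)}|Z_A''(1)|^{2M}|Z_A(1)|^{2k-2M}\,dA_N .
\]
Here only the function $\Phi_k[1]$ is needed, and a scalar recursion replaces the Young diagrams.

\begin{thm}\label{thm:second}
Let $k\in\R$. The function $\F=\log\Phi_k[1]$ satisfies
\begin{equation}\label{eq:PDE}
u\big(\F_{zzzz}+6\F_{zz}^2+3\F_{uu}\big)+4k\F_{zz}+2z\F_{zu}+2\F_u=0,\qquad z\in\R,\ u>0 .
\end{equation}
Near $z=0$ we have $\F=\sum_{r\ge0}\phi_r(u)z^{2r}/(2r)!$, where
\begin{gather}
\phi_0=\log\big(\gamma(k)\T_{k+\frac12}\T_{k-\frac12}\big),\qquad \phi_1=\frac{\sigma_{k+\frac12}-\sigma_{k-\frac12}}u,\nonumber\\
\phi_{r+2}=-6\sum_{i=0}^r\binom{2r}{2i}\phi_{i+1}\phi_{r+1-i}-3\phi_r''-\frac{4k\phi_{r+1}+(4r+2)\phi_r'}u .\label{eq:phirec}
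\end{gather}
Let $\Psi(v_1,v_2)=\pi^{-1/2}\int_\R e^{-w^2}\Phi_k[1](2\ii\sqrt{v_1}\,w,v_2)\,dw$. For $-\frac12<M<k+\frac12$, with $m=\lfloor M\rfloor+1$ and $\delta=m-M$,
\begin{equation}\label{eq:F2}
F_2(M,k)=\frac{16^{-M}}{\Gamma(2\delta)}\sum_{l=0}^\infty\frac1{l!\,(\delta+\frac12)_l}\int_0^\infty u^{2\delta+2l-1}\big[(\partial_{v_1}-\partial_{v_2})^{2m}\partial_{v_1}^l\partial_{v_2}^l\Psi\big](u,u)\,du .
\end{equation}
\end{thm}

\subsection{Summary of ideas and methods}

As in \cite{AKW,AGKW}, the Cayley transform turns the ratios $V_A^{(j)}(0)/V_A(0)$ into polynomials in the power sums $p_j(y)$. Non-integer moments require the joint law of these power sums. The earlier representations correspond to expanding the transform $e^{zp_1-up_2}$ in powers of $u$, with $z$ imaginary. Since $p_2$ has a heavy tail, only finitely many terms of that expansion exist.

We expand in powers of $z$ instead, keeping $u>0$. All terms then exist and the series converges. At $z=0$ the weight is even, so each Hankel determinant shifted by a Young diagram splits into two shifted determinants on the half-line. Integration by parts reduces these to derivatives of $\T_{k\pm1/2}$. A binomial series then gives real powers.

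Negative exponents need a separate estimate. We factor out the $m$ eigenvalues closest to $1$. The Taylor coefficients of their contribution have a bounded joint density, and the Vandermonde factor converts the remaining average into a positive moment when $m$ is large.

Several ingredients have a history. The splitting of an unshifted Hankel determinant with even weight is classical; see \cite{MLC} for a Gaussian weight with a pole. Brightmore, Mezzadri and Mo \cite{BMM} studied the GUE perturbed by poles of orders one and two, an analogue of $\Phi_0[1]$, and found Painlev\'e III in its double scaling limit. The identities behind \eqref{eq:rec} are Virasoro constraints, and combining these with the KP equation, as we do for \eqref{eq:PDE}, is the method of Adler and van Moerbeke \cite{AvM}. Mellin integrals of $\T_\nu$ are used for real powers of a single statistic in \cite{ABKSW}.

\subsection{Notation}

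We write $\ii=\sqrt{-1}$, $(\delta)_l=\delta(\delta+1)\cdots(\delta+l-1)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The letter $C$ denotes constants that may depend on fixed parameters, but never on $N$ or on the scale $\ell$ of Section \ref{sec:bound}.

\section{Recursive formulae for Hankel determinants on the half-line}

For $\nu\in\R$, $a=\pm\frac12$, $d\ge1$, $v>0$ and $f\in\Sym$, define
\[
H_d^{\nu,a}[f](v)=\frac1{d!}\int_{(0,\infty)^d}f(X)\Delta(X)^2\prod_{i=1}^dX_i^a(1+X_i)^{-\nu-a-2d}e^{-vX_i}\,dX .
\]
By Andr\'eief's identity, if $\lambda$ has at most $d$ rows, then
\begin{equation}\label{eq:andreief}
H_d^{\nu,a}[s_\lambda](v)=\det\Big(\int_0^\infty X^{\lambda_i-i-j+2d+a}(1+X)^{-\nu-a-2d}e^{-vX}dX\Big)_{i,j=1}^d .
\end{equation}
The substitution $X_i=1/\xi_i-1$ gives the Jacobi ensemble on $(0,1)$ with weight $\xi^\nu(1-\xi)^a$. So for $\nu>-1$ Selberg's integral gives
\begin{equation}\label{eq:selberg}
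H_d^{\nu,a}[1](0)=\frac{c_d^{\nu,a}}{G(\nu+1)},\qquad
c_d^{\nu,a}=\frac{G(d+1)G(d+a+1)G(d+\nu+1)G(d+\nu+a+1)}{G(a+1)G(2d+\nu+a+1)} .
\end{equation}
For any real $\nu$, the constant $c_d^{\nu,a}$ is positive once $d$ is large. Given a sequence $N=N(d)$ with $N/2d\to1$, we set
\[
\langle f\rangle_d^{\nu,a}(u)=\frac1{c_d^{\nu,a}}H_d^{\nu,a}\big[f(\,\cdot\,/N^2)\big](u/N^2).
\]

\begin{prop}\label{prop:half}
For all $\nu\in\R$, $f\in\Sym$ and $u>0$, we have $\langle f\rangle_d^{\nu,a}(u)\to\D_\nu[f]\T_\nu(u)$ as $d\to\infty$.
\end{prop}

\begin{proof}[Proof of Propositions \ref{prop:T} and \ref{prop:half}]
The functions $\langle1\rangle_d^{\nu,a}$ are Laplace transforms of positive measures on $[0,\infty)$. If they converge for all $u>0$, the limit is again such a transform, and all derivatives converge by Vitali's theorem.

\emph{Step 1: $f=1$ and $\nu>-1$.} The points $4d^2\xi_i$ of the Jacobi ensemble converge to the Bessel process \cite[Section 7.2]{For}. Write $\xi=\sin^2(\vartheta/2)$. The bounds for Jacobi polynomials in \cite[Theorem 7.32.2]{Sze} show that the one-point density in $\vartheta$ is $O(d)$ on $[1/d,\pi]$. Hence the points with $\vartheta_i>R/d$ contribute $O(1/R)$ to the mean of $\sum_i(4d^2\xi_i)^{-1}$. It follows that $N^{-2}\sum_iX_i$ converges in law to $\sum_i1/\mathfrak b_i$, as is also shown in \cite{ABKSW}. By \eqref{eq:selberg}, $\langle1\rangle_d^{\nu,a}\to\T_\nu$.

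The expectation in \eqref{eq:defT} is the Fredholm determinant $\det(I-B_1B_2)$ on $L^2(0,1)$, where $B_1$ and $B_2$ have kernels
\[
B_1(t,x)=\tfrac14J_\nu(\sqrt{xt})(1-e^{-u/x})\sqrt{1+x},\qquad B_2(x,t)=J_\nu(\sqrt{xt})/\sqrt{1+x},\qquad x>0 .
\]
These operators are Hilbert--Schmidt and holomorphic for $\operatorname{Re}\nu>-1$, $\operatorname{Re}u>0$. So $\T_\nu(u)$ is positive and analytic for $\nu>-1$, and \eqref{eq:P3} holds there by \cite{ABGS}.

\emph{Step 2: $f=1$ and $\nu\in\R$.} The weight in \eqref{eq:andreief} is unchanged under $(d,\nu)\mapsto(d\pm1,\nu\mp2)$. Jacobi's identity for Hankel determinants therefore gives
\[
H_{d+1}^{\nu-2,a}[1]\,H_{d-1}^{\nu+2,a}[1]=HH''-(H')^2,\qquad H=H_d^{\nu,a}[1].
\]
Also
\[
c_{d+1}^{\nu-2,a}\,c_{d-1}^{\nu+2,a}\big/(c_d^{\nu,a})^2=d(d+a)(d+\nu)(d+\nu+a)\sim N^4/16 .
\]
Suppose that convergence, positivity, analyticity and \eqref{eq:P3} hold for $\nu>-1-2q$. The two displays show that for every $\nu>-3-2q$ the functions $\langle1\rangle_d^{\nu,a}$ converge to
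\[
\T_\nu=16\big(\T_{\nu+2}\T_{\nu+2}''-(\T_{\nu+2}')^2\big)\big/\T_{\nu+4}.
\]
This is analytic on the larger range. By the Cauchy--Schwarz inequality it is positive unless $\T_{\nu+2}(u)=ce^{-bu}$ with $b\ge0$. In that case \eqref{eq:P3} forces $(\nu+2)b=\frac14$, so $\nu+2>0$ and $\sum_i1/\mathfrak b_i$ is almost surely constant. This is impossible, because the Bessel process has a point in any interval $(0,\epsilon)$ with positive probability. Thus $\T_\nu>0$, and \eqref{eq:P3} extends by analytic continuation in $\nu$. Induction on $q$ proves Proposition \ref{prop:T}, and Proposition \ref{prop:half} for $f=p_1^m$.

\emph{Step 3: general $f$.} For $r\ge1$, multiply the integrand of $\langle f\rangle$ by $X_i^r(1+X_i)$, differentiate in $X_i$, sum over $i$ and integrate. There are no boundary terms, since $a>-1$ and $u>0$. We use
\[
\sum_i(r+1)X_i^r+\sum_{i\ne j}\frac{X_i^{r+1}-X_j^{r+1}}{X_i-X_j}=\sum_{i=0}^{r}p_i(X)p_{r-i}(X),\qquad p_0=d,
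\]
and the same identity with $r-1$ in place of $r$. The terms $2dp_r$ cancel, and after rescaling we obtain
\begin{align*}
u\langle p_{r+1}f\rangle={}&\Big\langle\Big(-\nu p_r+\sum_{i=1}^{r-1}p_ip_{r-i}\Big)f+\sum_{j\ge1}jp_{j+r}\frac{\partial f}{\partial p_j}\Big\rangle\\
&+\frac1{N^2}\Big\langle\Big(\sum_{i=0}^{r-1}p_ip_{r-1-i}+ap_{r-1}-up_r\Big)f+\sum_{j\ge1}jp_{j+r-1}\frac{\partial f}{\partial p_j}\Big\rangle .
\end{align*}
For a monomial $f$, every monomial on the right has lower degree than $p_{r+1}f$, so its average converges by induction. The second line tends to zero, except for the term $d^2N^{-2}\langle f\rangle$ that occurs when $r=1$. Since $d^2/N^2\to\frac14$, the limit is \eqref{eq:rec}.
\end{proof}

\section{Factorization of shifted determinants and the proof of Theorem \ref{thm:structure}}

Let $\mu_{k,N}$ be the image of the measure $N^{-k^2}|V_A(0)|^{2k}dA_N$ under the map $A\mapsto(p_1(y),\ldots,p_n(y))$. It may have infinite mass. It is carried by the closed set
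\[
\Omega=\{p\in\R^n:\ p_2\ge0,\ |p_j|\le p_2^{j/2}\text{ for }3\le j\le n\}.
\]
In this section $n\ge2$ is arbitrary, so we may assume that any given $g\in\Sym$ is a function on $\Omega$.

\begin{lem}\label{lem:factor}
For $k\in\R$, $u>0$ and $g\in\Sym$, we have $\int ge^{-up_2}d\mu_{k,N}\to\B_k[g](u)$.
\end{lem}

\begin{proof}
It suffices to take $g=s_\lambda$ and $N$ large. Put $x_r=\cot(\theta_r/2)=Ny_r$ and $v=u/N^2$. Weyl's integration formula and Andr\'eief's identity give
\begin{align}
N^{k^2}\int s_\lambda e^{-up_2}d\mu_{k,N}
&=\frac{C_{N,k}}{N^{|\lambda|}N!}\int_{\R^N}s_\lambda(x)\Delta(x)^2\prod_{r=1}^N\frac{e^{-vx_r^2}}{(1+x_r^2)^{k+N}}\,dx\label{eq:cauchy}\\
&=C_{N,k}N^{-|\lambda|}\det\big(w_{\lambda_i-i-j+2N}\big)_{i,j=1}^N ,\nonumber
\end{align}
where $C_{N,k}=2^{N^2+2kN}(2\pi)^{-N}$ and $w_q$ is the $q$-th moment of the weight. The odd moments vanish, and
\[
w_{2q}=\int_0^\infty X^{q-1/2}(1+X)^{-k-N}e^{-vX}dX .
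\]
So the $(i,j)$ entry vanishes unless $\lambda_i-i\equiv j\pmod2$. In particular the determinant is zero if $\lambda$ is not balanced.

If $\lambda$ is balanced, we reorder the rows as in \eqref{eq:quot}, at the cost of the sign $\varepsilon_\lambda$. The matrix then splits into a block on the even indices and a block on the odd indices. Their entries are $w_{2(\lambda_i^+-i-j+N)}$ and $w_{2(\lambda_i^--i-j+N+1)}$. Let
\[
d_+=\lfloor N/2\rfloor,\qquad d_-=\lceil N/2\rceil,\qquad a_\pm=N\mp\tfrac12-2d_\pm\in\{-\tfrac12,\tfrac12\}.
\]
By \eqref{eq:andreief} the two blocks have determinants $H_{d_\pm}^{k\pm1/2,a_\pm}[s_{\lambda^\pm}](v)$. Since $|\lambda|=2|\lambda^+|+2|\lambda^-|$,
\begin{equation}\label{eq:split}
N^{k^2}\int s_\lambda e^{-up_2}d\mu_{k,N}=\varepsilon_\lambda\,\gamma_N(k)\,
\langle s_{\lambda^+}\rangle_{d_+}^{k+\frac12,a_+}\,\langle s_{\lambda^-}\rangle_{d_-}^{k-\frac12,a_-},
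\end{equation}
where $\gamma_N(k)=C_{N,k}\,c_{d_+}^{k+1/2,a_+}c_{d_-}^{k-1/2,a_-}$.

To evaluate $\gamma_N$, take $\lambda=\emptyset$, $u=0$ and $k>-\frac12$. Comparing \eqref{eq:selberg} and \eqref{eq:split} with the Keating--Snaith formula \cite{KS} for $\int|V_A(0)|^{2k}dA_N$, we find
\[
\gamma_N(k)=\frac{G(k+\frac12)G(k+1)^2G(k+\frac32)}{G(2k+1)}\cdot\frac{G(N+1)G(N+2k+1)}{G(N+k+1)^2}.
\]
The first factor equals $\gamma(k)$ by the duplication formula for $G$. Both sides are meromorphic in $k$, so the identity holds for every real $k$ once $N$ is large. Hence $\gamma_N(k)\sim\gamma(k)N^{k^2}$. We now apply Proposition \ref{prop:half} to \eqref{eq:split}, separately for even and odd $N$.
\end{proof}

\begin{lem}\label{lem:exp}
For $k,z\in\R$ and $u>0$, the integrals $\int e^{zp_1-2up_2}d\mu_{k,N}$ are bounded as $N\to\infty$.
\end{lem}

\begin{proof}
Let $\E_N$ be the expectation for the probability measure proportional to $e^{-up_2(y)}|V_A(0)|^{2k}dA_N$. By \eqref{eq:cauchy}, the points $y_r$ form an orthogonal polynomial ensemble with an even weight, so their one-point density $\varrho_N$ is even. For a bounded real function $\varphi>-1$, let $S_\varphi$ be the symmetric $N\times N$ matrix of multiplication by $\varphi$ in the first $N$ orthonormal polynomials. Its eigenvalues exceed $-1$, so
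\[
\E_N\prod_r(1+\varphi(y_r))=\det(I+S_\varphi)\le e^{\operatorname{tr}S_\varphi}=\exp\int\varphi\,\varrho_N\,dy .
\]
First take $\varphi=e^{-uy^2}-1$. The left side tends to $\B_k[1](2u)/\B_k[1](u)>0$, by Lemma \ref{lem:factor} and Proposition \ref{prop:T}. Therefore $\int(1-e^{-uy^2})\varrho_N\,dy\le C$. Next take $\varphi=e^{zy-uy^2}-1$. By evenness,
\[
\int\varphi\,\varrho_N\,dy=\int(e^{-uy^2}\cosh zy-1)\varrho_N\,dy\le C\int(1-e^{-uy^2})\varrho_N\,dy\le C .
\]
Thus $\E_Ne^{zp_1-up_2}$ is bounded. So is the normalizing constant $\int e^{-up_2}d\mu_{k,N}$, by Lemma \ref{lem:factor}.
\end{proof}

Theorem \ref{thm:structure} is contained in the following statement.

\begin{prop}\label{prop:mu}
For every $k\in\R$, the measures $\mu_{k,N}$ converge vaguely to a non-zero Radon measure $\mu_k$ on $\Omega$. For $z\in\mathbb C$, $u>0$ and $g\in\R[p_1,\ldots,p_n]$, the series \eqref{eq:Phi} converges, and
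\begin{gather}
\lim_{N\to\infty}\int ge^{zp_1-up_2}d\mu_{k,N}=\int ge^{zp_1-up_2}d\mu_k=\Phi_k[g](z,u),\label{eq:muPhi}\\
\int ge^{-v_1p_1^2-v_2p_2}d\mu_k=\frac1{\sqrt\pi}\int_\R e^{-w^2}\Phi_k[g](2\ii\sqrt{v_1}\,w,v_2)\,dw\qquad(v_1,v_2>0).\label{eq:gauss}
\end{gather}
\end{prop}

\begin{proof}
By Lemma \ref{lem:exp}, every subsequence has a further subsequence converging vaguely to a Radon measure $\mu$. At infinity in $\Omega$,
\[
|ge^{zp_1-up_2}|=o\big(\cosh((|z|+1)p_1)\,e^{-up_2/2}\big).
\]
So Lemma \ref{lem:exp} also gives the first equality in \eqref{eq:muPhi} along this subsequence, and shows that the limit is entire in $z$. Lemma \ref{lem:factor} identifies its Taylor coefficients. This proves \eqref{eq:muPhi} for $\mu$, and $\mu\ne0$ because $\B_k[1]>0$. Formula \eqref{eq:gauss} follows from Fubini's theorem and the Fourier transform of the Gaussian.

It remains to show that $\mu$ does not depend on the subsequence. By \eqref{eq:gauss}, the integrals $\int ge^{-u\rho}d\mu$ do not. Neither do the integrals $\int g\rho^{-b}e^{-\rho}d\mu$ with $b>0$, since
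\begin{equation}\label{eq:mellin}
\rho^{-b}=\frac1{\Gamma(b)}\int_0^\infty u^{b-1}e^{-u\rho}\,du .
\end{equation}
The functions $1/\rho$ and $p_j/\rho^j$ generate a dense subalgebra of $C_0(\Omega)$, by the Stone--Weierstrass theorem. Hence the finite measure $e^{-\rho}\mu$ is uniquely determined.
\end{proof}

\section{A uniform bound for the joint moments}\label{sec:bound}

To treat $V_A$, $Z_A$ and $\Lambda_A$ together, we consider the linear forms
\begin{equation}\label{eq:U}
U_j(V)=N^{-j}V^{(j)}(0)+\sum_{r<j}c_{j,r,N}\,N^{-r}V^{(r)}(0),\qquad0\le j\le n,
\end{equation}
where the coefficients $c_{j,r,N}\in\mathbb C$ are bounded in $N$.

\begin{prop}\label{prop:bound}
If $h_j>-1/2$ for all $j$, then for all large $N$
\[
\int_{\U(N)}\prod_{j=0}^n|U_j(V_A)|^{2h_j}\,dA_N\le CN^{k^2}.
\]
\end{prop}

The proof needs two lemmas. For $\boldsymbol\theta\in\R^m$ write
\[
P_{\boldsymbol\theta}(\theta)=\prod_{r=1}^m2\sin\frac{\theta_r-\theta}2,\qquad
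\Delta_m(\boldsymbol\theta)=\prod_{r<r'}|e^{\ii\theta_r}-e^{\ii\theta_{r'}}| .
\]

\begin{lem}\label{lem:jac}
The map $(t,\boldsymbol\theta)\mapsto\big(tP_{\boldsymbol\theta}^{(j)}(0)\big)_{j=0}^m$ is at most $m!$-to-one on $(0,\infty)\times(-\pi,\pi)^m$. Its Jacobian on $(0,\infty)\times\R^m$ has modulus $c\,t^m\Delta_m(\boldsymbol\theta)$, where $c>0$ depends only on $m$.
\end{lem}

\begin{proof}
Put $w=\tan(\theta/2)$, $w_r=\tan(\theta_r/2)$ and $\Pi=\prod_r\cos(\theta_r/2)$. Then
\[
tP_{\boldsymbol\theta}(\theta)=\cos^m(\theta/2)\cdot\tau\prod_r(w_r-w),\qquad\tau=2^mt\,\Pi .
\]
The derivatives at $\theta=0$ are a fixed invertible triangular linear function of the coefficients of the polynomial $\tau\prod_r(w_r-w)$. This gives the first claim. The Jacobian of these coefficients with respect to $(\tau,w_1,\ldots,w_m)$ has modulus $\tau^m|\Delta(w_1,\ldots,w_m)|$, a constant multiple of $t^m\Pi^m\cdot\Delta_m\Pi^{1-m}$. The Jacobian of $(\tau,w_1,\ldots,w_m)$ with respect to $(t,\boldsymbol\theta)$ is $\Pi^{-1}$. The powers of $\Pi$ cancel, which proves the formula on $(-\pi,\pi)^m$. It extends to $\R^m$ by periodicity and continuity.
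\end{proof}

\begin{lem}\label{lem:hole}
Fix $\alpha>0$ and $m\ge1$. Let $N\ge2m$ and $0<\ell\le\pi$. For $B\in\U(N-m)$ put $\M=\max_{|z|\le2\ell}|V_B(z)|$, the maximum being over complex $z$. Let $\mathcal H$ be the event that $B$ has no eigenangle in $[-\ell/2,\ell/2]$. Then
\[
\int_{\mathcal H}\M^{2\alpha}\,dB_{N-m}\le CN^{\alpha^2}e^{-N\ell}.
\]
\end{lem}

\begin{proof}
We use the following form of the strong Szeg\H o theorem \cite[Theorem 2.1.2 and Section 6.1]{Sim}. For a smooth real function $f$ on the circle and every $d\ge1$,
\begin{equation}\label{eq:szego}
\int_{\U(d)}e^{\sum_rf(\theta_r)}dB_d\le\exp\Big(d\hat f_0+\sum_{q\ge1}q|\hat f_q|^2\Big).
\end{equation}
Indeed, the left side divided by $e^{d\hat f_0}$ increases with $d$ to the Szeg\H o limit.

Let $d=N-m$ and $\eta=\ell+1/N$. The function $|V_B|^{2\alpha}$ is subharmonic, and it increases with $|\operatorname{Im}z|$. The mean value inequality on discs of radius $\eta$ gives
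\[
\M^{2\alpha}\le\frac6{\pi\eta}\int_{-3\eta}^{3\eta}|V_B(x+3\ii\eta)|^{2\alpha}dx .
\]
Fix a smooth function $\psi\ge0$ supported in $[-\frac12,\frac12]$ with $\int\psi=2\pi$. On $\mathcal H$ we have $|V_B(x+3\ii\eta)|^{2\alpha}=e^{3\alpha d\eta}\exp\sum_rf(\theta_r)$, where
\[
f(\theta)=2\alpha\log|1-e^{-3\eta}e^{\ii(\theta-x)}|-(6\alpha+2)\psi(\theta/\ell),\qquad|\theta|\le\pi .
\]
Here $\hat f_0=-(6\alpha+2)\ell$, and $|\hat f_q|\le\alpha e^{-3\eta q}/q+C\ell(1+q\ell)^{-2}$ for $q\ge1$. Hence, uniformly in $x$ and $\ell$,
\[
\sum_{q\ge1}q|\hat f_q|^2\le-\alpha^2\log(1-e^{-6\eta})+C\le\alpha^2\log N+C .
\]
Since $N/2\le d\le N$, we also have $3\alpha d\eta+d\hat f_0\le3\alpha-N\ell$. The lemma follows from \eqref{eq:szego}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Fix an integer $m\ge n$, to be chosen large in terms of $\h$. Let $L$ be the $m$-th smallest of the numbers $|\theta_r|$. For $\ell=2^{-q}\pi$, $q\ge0$, let $I_\ell$ be the contribution of the event $\ell/2<L\le\ell$ to the integral.

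On this event $V_A=P_{\boldsymbol\theta}R$, where $\boldsymbol\theta\in[-\ell,\ell]^m$ and the $N-m$ angles defining $R$ avoid $[-\ell/2,\ell/2]$. The part of the Weyl density that links the two groups of angles is $\prod_{r\le m}R(\theta_r)^2$. Therefore, with $R=V_B$ and the notation of Lemma \ref{lem:hole},
\begin{equation}\label{eq:Il}
I_\ell\le\frac1{m!(2\pi)^m}\int_{\mathcal H}\int_{[-\ell,\ell]^m}\Delta_m(\boldsymbol\theta)^2\prod_{r=1}^mR(\theta_r)^2\prod_{j=0}^n|U_j(P_{\boldsymbol\theta}R)|^{2h_j}\,d\boldsymbol\theta\,dB_{N-m}.
\end{equation}

We first bound $R(\theta_r)$. On $\mathcal H$, the function $\log(\M/|R|)$ is non-negative and harmonic in the slit disc $\{|z|<2\ell\}\setminus\{x\in\R:|x|\ge\ell/2\}$. By Harnack's inequality and scaling, there is an absolute constant $\kappa>0$ such that its value at $\theta+\ii\ell$ is at least $\kappa$ times its value at $0$, for all $\theta\in[-\ell,\ell]$. Since $|R(\theta)|\le|R(\theta+\ii\ell)|$, we obtain
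\begin{equation}\label{eq:harnack}
\prod_{r=1}^mR(\theta_r)^2\le\M^{2m}\big(|R(0)|/\M\big)^{2m\kappa}.
\end{equation}

Next, for fixed $R$, consider
\[
J=\int_{[-\ell,\ell]^m}\Delta_m(\boldsymbol\theta)^2\prod_{j=0}^n|U_j(P_{\boldsymbol\theta}R)|^{2h_j}\,d\boldsymbol\theta .
\]
By homogeneity, replacing $P_{\boldsymbol\theta}$ by $tP_{\boldsymbol\theta}$ and integrating over $t\in[1,2]$ changes $J$ by a constant factor. We use the new variables $\xi_j=\ell^{j-m}tP_{\boldsymbol\theta}^{(j)}(0)$, $0\le j\le m$. Cauchy's estimates give $|\xi_j|\le C$ and $\ell^j|R^{(j)}(0)|\le C\M$. Hence by Leibniz's rule
\[
U_j(tP_{\boldsymbol\theta}R)=\ell^m(N\ell)^{-j}\big(R(0)\xi_j+L_j(\xi_0,\ldots,\xi_{j-1})\big),
\]
where $L_j$ is a linear form whose coefficients are at most $C\M(1+N\ell)^j$ in modulus. One factor $\Delta_m$ is absorbed by the Jacobian in Lemma \ref{lem:jac}, and the other is at most $C\ell^{m(m-1)/2}$. The scaling of the variables contributes $\ell^{m(m+1)/2}$. So
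\[
J\le C\ell^{m^2+2mk}(N\ell)^{-\omega}\int_{[-C,C]^{m+1}}\prod_{j=0}^n|R(0)\xi_j+L_j|^{2h_j}\,d\xi .
\]
We bound each factor with $h_j\ge0$ by its supremum, and then integrate in the order $\xi_m,\ldots,\xi_0$. For $-\frac12<h_j<0$ we use
\[
\sup_{w\in\mathbb C}\int_{-C}^C|R(0)\xi+w|^{2h_j}d\xi\le C'|R(0)|^{2h_j}.
\]
With $h^-=\sum_j\max(-h_j,0)$, this gives
\begin{equation}\label{eq:J}
J\le C\ell^{m^2+2mk}(N\ell)^{-\omega}(1+N\ell)^{C}\,\M^{2k}\big(\M/|R(0)|\big)^{2h^-}.
\end{equation}

Now choose $m$ so that $m\kappa\ge h^-$, $m+k>0$ and $m^2+2mk>\omega$. Since $|R(0)|\le\M$, the powers of $|R(0)|/\M$ in \eqref{eq:harnack} and \eqref{eq:J} have product at most $1$. Inserting both bounds in \eqref{eq:Il} and applying Lemma \ref{lem:hole} with $\alpha=m+k$, we get
\[
I_\ell\le CN^{k^2}(N\ell)^{m^2+2mk-\omega}(1+N\ell)^Ce^{-N\ell}.
\]
The sum over the dyadic values of $\ell$ is at most $CN^{k^2}$.
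\end{proof}

\section{Proofs of Theorems \ref{thm:range} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Suppose first that all $h_j>-\frac12$. Consider forms \eqref{eq:U} whose coefficients converge as $N\to\infty$. We have
\[
\frac{V_A(2z/N)}{V_A(0)}=\sum_{r=0}^N(-1)^re_r(y)\,\big(N\sin(z/N)\big)^r\cos^{N-r}(z/N).
\]
It follows that
\[
W_{j,N}:=\frac{(-2)^j}{j!}\,\frac{U_j(V_A)}{V_A(0)}
\]
equals $e_j$ plus a linear combination of $e_0,\ldots,e_{j-1}$ with convergent coefficients. Call the limiting polynomial $W_j$. If $c_{j,r,N}\to0$, then $W_j=e_j$. This covers both $N^{-j}V_A^{(j)}(0)$ and $(\ii/N)^jZ_A^{(j)}(1)$.

Put $Q_N=\prod_{j\ge1}|W_{j,N}|^{2h_j}$ and $Q=\prod_{j\ge1}|W_j|^{2h_j}$. We claim that
\begin{equation}\label{eq:limit}
\frac1{N^{k^2}}\int_{\U(N)}\prod_{j=0}^n|U_j(V_A)|^{2h_j}dA_N
=\prod_{j=1}^n\Big(\frac{j!}{2^j}\Big)^{2h_j}\int Q_N\,d\mu_{k,N}
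\longrightarrow\prod_{j=1}^n\Big(\frac{j!}{2^j}\Big)^{2h_j}\int Q\,d\mu_k .
\end{equation}
Fix $\epsilon>0$ with $h_j-\epsilon>-\frac12$ for all $j$. For $j\geq1$, apply Proposition \ref{prop:bound} with $(h_0,h_j)$ replaced by $(h_0\mp\epsilon,h_j\pm\epsilon)$. This leaves $k$ unchanged, and gives
\begin{equation}\label{eq:ui}
\int Q_N\big(|W_{j,N}|^{2\epsilon}+|W_{j,N}|^{-2\epsilon}\big)d\mu_{k,N}\le C .
\end{equation}
For $K>1$, let $\chi_K:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[1/K,K]$ and supported in $[1/(2K),2K]$. The functions $Q_N\prod_j\chi_K(|W_{j,N}|)$ converge uniformly. Their supports lie in a fixed compact set, because the system $W_{j,N}$ is triangular. So their integrals against $\mu_{k,N}$ converge, by Proposition \ref{prop:mu}. By \eqref{eq:ui}, the cutoff changes $\int Q_N\,d\mu_{k,N}$ by at most $CK^{-2\epsilon}$. Letting $K\to\infty$, we see that $\int Q_N\,d\mu_{k,N}$ converges to the integral of $Q$ over the set where all $W_j\ne0$, and that this integral is finite.

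We now show that $\mu_k(W_j=0)=0$ for each $j\ge1$. Apply Proposition \ref{prop:bound} with the exponents
\[
h_i'=\min(h_i,0)-\epsilon\mathbf 1_{i=j}\quad(i\ge1),\qquad h_0'=k-\sum_{i\ge1}h_i'\ge h_0 .
\]
On a bounded open set $O$ the polynomials $W_{i,N}$ are uniformly bounded, so $\int_O|W_{j,N}|^{-2\epsilon}d\mu_{k,N}\le C$. Vague convergence gives $\mu_k(O\cap\{|W_j|<\eta\})\le C\eta^{2\epsilon}$ for every $\eta>0$, as required. This proves \eqref{eq:limit}. The limit is positive, since $\mu_k\ne0$ and $Q>0$ almost everywhere.

Finally, suppose that $h_j\le-\frac12$ for some $j$, and let $N\ge n$. Choose $\boldsymbol\theta\in\R^N$ with entries distinct modulo $2\pi$. The function $P_{\boldsymbol\theta}$ is periodic and has real zeros, so $P_{\boldsymbol\theta}^{(j)}$ has a real zero by Rolle's theorem. After translating the angles we may assume that $P_{\boldsymbol\theta}^{(j)}(0)=0$. By Lemma \ref{lem:jac} with $m=N$, the quantities $\xi_i=tP_{\boldsymbol\theta}^{(i)}(0)$ are local coordinates near $(1,\boldsymbol\theta)$, and the Weyl density is positive there. By homogeneity, $F_N(\h)$ is at least a positive multiple of $\int\prod_{i\le n}|\xi_i|^{2h_i}d\xi$ over an open set meeting $\{\xi_j=0\}$. This integral diverges.
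\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $e_j=\sum_{|\lambda|=j}\pm z_\lambda^{-1}p_\lambda$, where the positive numbers $z_\lambda^{-1}$ sum to $1$ \cite[I.2]{Mac}. On $\Omega$ we have $|p_i|\le\rho^{i/2}$ for all $i$, and hence $e_j^2\le\rho^j$. We showed above that $e_j\ne0$ almost everywhere for $\mu_k$. At such points the binomial series gives
\[
|e_j|^{2h_j}=e_j^{2m_j}\rho^{-j\delta_j}\Big(1-\frac{\rho^j-e_j^2}{\rho^j}\Big)^{-\delta_j}
=\sum_{l=0}^\infty\frac{(\delta_j)_l}{l!}\,e_j^{2m_j}(\rho^j-e_j^2)^l\rho^{-j(\delta_j+l)} .
\]
All terms are non-negative. We multiply these series and apply \eqref{eq:mellin} and Tonelli's theorem:
\[
\int\prod_{j=1}^n|e_j|^{2h_j}d\mu_k=\sum_\bl\frac1{\Gamma(b_\bl)}\prod_{j=1}^n\frac{(\delta_j)_{l_j}}{l_j!}\int_0^\infty u^{b_\bl-1}e^{-u}\int g_\bl\,e^{-up_1^2-up_2}\,d\mu_k\,du .
\]
The left side is finite, so the series and the integrals converge. Combining this with \eqref{eq:gauss} and \eqref{eq:limit} gives \eqref{eq:main}. The inner integral in \eqref{eq:main} converges absolutely because $|\Phi_k[g_\bl](\ii t,u)|\le\B_k[g_\bl](u)$ for real $t$.
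\end{proof}

\section{The second derivative and the proof of Theorem \ref{thm:second}}

\begin{proof}[Proof of Theorem \ref{thm:second}]
For real $z$ and $u>0$ write $\langle g\rangle=\Phi_k[g]/\Phi_k[1]$. By \eqref{eq:muPhi} this is an expectation, with $\F_z=\langle p_1\rangle$ and $\F_u=-\langle p_2\rangle$.

By Andr\'eief's identity, the integrals $\int s_\lambda e^{zp_1-up_2}d\mu_{k,N}$ are proportional to the maximal minors of a single moment matrix with $N$ columns. They therefore satisfy the three-term Pl\"ucker relation, which in the limit reads
\[
\langle s_{(2,2)}\rangle-\langle s_{(1)}\rangle\langle s_{(2,1)}\rangle+\langle s_{(2)}\rangle\langle s_{(1,1)}\rangle=0 .
\]
Substitute $12s_{(2,2)}=p_1^4+3p_2^2-4p_1p_3$, $3s_{(2,1)}=p_1^3-p_3$, $2s_{(2)}=p_1^2+p_2$ and $2s_{(1,1)}=p_1^2-p_2$. The relation becomes
\begin{equation}\label{eq:KP}
\F_{zzzz}+6\F_{zz}^2+3\F_{uu}=4\,\partial_z\langle p_3\rangle .
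\end{equation}
Next, insert the factor $e^{zp_1(x)/N}$ in the integral \eqref{eq:cauchy} with $\lambda=\emptyset$, and integrate by parts along $\sum_r(1+x_r^2)\partial_{x_r}$. After division by $N$ this gives
\[
\int\Big(-2kp_1+zp_2-2up_3+\frac zN-\frac{2up_1}{N^2}\Big)e^{zp_1-up_2}\,d\mu_{k,N}=0 .
\]
In the limit, $2u\langle p_3\rangle=-z\F_u-2k\F_z$. Together with \eqref{eq:KP} this proves \eqref{eq:PDE}.

Balanced diagrams have even size, so $\F$ is even in $z$. The values of $\phi_0$ and $\phi_1$ come from \eqref{eq:Bex}, and \eqref{eq:phirec} is the coefficient of $z^{2r}/(2r)!$ in \eqref{eq:PDE}.

Finally let $Y=2e_2=p_1^2-p_2$. By \eqref{eq:limit} with $\h=(k-M,0,M)$, we have $F_2(M,k)=16^{-M}\int|Y|^{2M}d\mu_k$. Since $Y^2=(p_1^2+p_2)^2-4p_1^2p_2$, wherever $Y\ne0$ we have
\[
|Y|^{2M}=\sum_{l=0}^\infty\frac{4^l(\delta)_l}{l!}\,Y^{2m}(p_1^2p_2)^l\,(p_1^2+p_2)^{-2\delta-2l}.
\]
By \eqref{eq:gauss}, $\Psi(v_1,v_2)=\int e^{-v_1p_1^2-v_2p_2}d\mu_k$. We apply \eqref{eq:mellin} with $p_1^2+p_2$ in place of $\rho$, and use Tonelli's theorem. The identity $\Gamma(2\delta+2l)=4^l\Gamma(2\delta)(\delta)_l(\delta+\frac12)_l$ then gives \eqref{eq:F2}.
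\end{proof}

\begin{rem}{\rm
As a check on the constants, let $k$ be large and $u\to0$. The relations of Step 3 in Section 2, taken at $u=0$, show that the normalized half-line averages of $s_{(1)}$ and $s_{(1,1)}$ are $1/(4\nu)$ and $1/(32\nu(\nu+1))$. Put $\nu_\pm=k\pm\frac12$. Since $e_2^2=s_{(2,2)}+s_{(2,1,1)}+s_{(1,1,1,1)}$, formula \eqref{eq:B} gives
\[
\frac{F_2(1,k)}{F_2(0,k)}=\frac14\Big(\frac1{16\nu_+\nu_-}-\frac1{32\nu_-(\nu_-+1)}+\frac1{32\nu_+(\nu_++1)}\Big)=\frac1{16(2k-1)(2k+3)} .
\]
This is the rational function $R_1(k)$ of \cite{KW2}.
}\end{rem}

\section{Generalizations}

The same proof treats the derivatives of $\Lambda_A$, which model those of the zeta function itself. Up to a constant of modulus one, $\Lambda_A(e^{\ii\theta})$ equals $e^{\ii N\theta/2}V_A(\theta)$. So, up to the same constant, $(\ii/N)^j\Lambda_A^{(j)}(1)$ has the form \eqref{eq:U} with convergent coefficients. The limiting polynomial in Section \ref{sec:proofs} is now
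\[
W_j=\sum_{r=0}^j\frac{(-\ii)^{j-r}}{(j-r)!}\,e_r ,
\]
which is $e_j$ with $p_1$ replaced by $p_1-\ii$. As $|p_1-\ii|^2\le\rho$, we still have $|W_j|^2\le\rho^j$. Hence, when all $h_j>-\frac12$, the quantity
\[
\frac1{N^{k^2+\omega}}\int_{\U(N)}\prod_{j=0}^n|\Lambda_A^{(j)}(1)|^{2h_j}\,dA_N
\]
converges to a finite positive limit. The limit is given by \eqref{eq:main}, with $e_j^2$ replaced by the real polynomial $|W_j|^2$ in the definition of $g_\bl$. We do not claim that the range is optimal for these complex-valued derivatives.

The exponents may also be complex, provided that $\operatorname{Re}h_j>-\frac12$ and their sum $k$ is real. The estimates in the proof of \eqref{eq:limit} involve only the real parts, so the limit exists. Formula \eqref{eq:main} holds with $m_j=\lfloor\operatorname{Re}h_j\rfloor+1$, and it converges absolutely because $|(\delta_j)_l|\le C(\operatorname{Re}\delta_j)_l$.

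\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke. Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum. \emph{Ann. of Math.} 153 (2001).

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor. On a distinguished family of random variables and Painlev\'e equations. \emph{Probab. Math. Phys.} 2 (2021). arXiv:2009.04760.

\bibitem{ABKSW} T. Assiotis, T. Bothner, J. P. Keating, N. Simm and F. Wei. Painlev\'e representations for joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups. arXiv:2610.29947.

\bibitem{AGKW} T. Assiotis, M. A. Gunes, J. P. Keating and F. Wei. Exchangeable arrays and integrable systems for characteristic polynomials of random matrices. arXiv:2407.19233.

\bibitem{AKW} T. Assiotis, J. P. Keating and J. Warren. On the joint moments of the characteristic polynomials of random unitary matrices. \emph{Int. Math. Res. Not.} (2022). arXiv:2005.13961.

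\bibitem{Bailey} E. C. Bailey, S. Bettin, G. Blower, J. B. Conrey, A. Prokhorov, M. O. Rubinstein and N. C. Snaith. Mixed moments of characteristic polynomials of random unitary matrices. \emph{J. Math. Phys.} 60 (2019).

\bibitem{Basor} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J. P. Keating. A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions. \emph{Nonlinearity} 32 (2019).

\bibitem{BW1} T. Bothner and F. Wei. Asymptotic analysis of a family of Painlev\'e functions with applications to CUE derivative moments. arXiv:2511.18118.

\bibitem{BW2} T. Bothner and F. Wei. Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations. arXiv:2608.24423.

\bibitem{BMM} L. Brightmore, F. Mezzadri and M. Y. Mo. A matrix model with a singular weight and Painlev\'e III. \emph{Comm. Math. Phys.} 333 (2015). arXiv:1003.2964.

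\bibitem{CRS} J. B. Conrey, M. O. Rubinstein and N. C. Snaith. Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function. \emph{Comm. Math. Phys.} 267 (2006).

\bibitem{For} P. J. Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.

\bibitem{FW} P. J. Forrester and N. S. Witte. Boundary conditions associated with the Painlev\'e III$'$ and V evaluations of some random matrix averages. \emph{J. Phys. A} 39 (2006).

\bibitem{KS} J. P. Keating and N. C. Snaith. Random matrix theory and $\zeta(1/2+it)$. \emph{Comm. Math. Phys.} 214 (2000).

\bibitem{KW1} J. P. Keating and F. Wei. Joint moments of higher order derivatives of CUE characteristic polynomials I: asymptotic formulae. \emph{Int. Math. Res. Not.} (2024). arXiv:2307.01625.

\bibitem{KW2} J. P. Keating and F. Wei. Joint moments of higher order derivatives of CUE characteristic polynomials II: structures, recursive relations, and applications. \emph{Nonlinearity} 37 (2024). arXiv:2307.02831.

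\bibitem{Mac} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.

\bibitem{MLC} C. Min, S. Lyu and Y. Chen. Painlev\'e III$'$ and the Hankel determinant generated by a singularly perturbed Gaussian weight. arXiv:1807.05961.

\bibitem{Sim} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. American Mathematical Society, 2005.

\bibitem{Snape} G. Snape. A combinatorial approach to the CUE joint moment problem. arXiv:2610.00599.

\bibitem{Sze} G. Szeg\H o. \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
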